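\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\wt{\widetilde}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the stability of Dirichlet heat kernel
estimates under non-local Feynman-Kac perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim and Song proved that stable-like Dirichlet heat kernel estimates
survive non-local Feynman-Kac perturbations of Kato class, with no symmetry
assumption. We give a short proof of their full theorem. It needs no 3P
inequality and does not separate near-diagonal from off-diagonal estimates.
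Every term of the perturbation series is bounded directly, using the triangle
inequality and one estimate on the boundary factor.
\end{abstract}

\section{Introduction}\label{s:1}

For many discontinuous Markov processes on a subset $D$ of $\bR^d$, the
short-time heat kernel is comparable to the $\alpha$-stable kernel multiplied
by two boundary factors. This is so for stable-like processes on $d$-sets
\cite{CK} and, in suitable $C^{1,1}$ open sets, for killed stable processes
\cite{CKS1}, censored stable processes \cite{CKS2} and stable processes with
drift \cite{CKS3}. Chen, Kim and Song \cite{CKS} showed that any estimate of
this form passes from a process $X$ to the semigroup
$$
f\mapsto \E_x\Big[\exp\Big(A^\mu_t+\sum_{s\le t}F(X_{s-},X_s)\Big)f(X_t)\Big],
$$
provided that $\mu$ and $F$ satisfy Kato conditions. Our purpose is to give a
simpler proof of this theorem.

On the whole space, results of this kind were obtained earlier by Song \cite{S}
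and C.~Wang \cite{W}. The boundary factors were first treated in \cite{CKS}, by
means of two integral 3P inequalities followed by an induction over the
perturbation series. Chen and L.~Wang \cite{CW} adapted that scheme to
diffusions with jumps. General bounds for perturbation series can be found in
\cite{BHJ} for local perturbations and in \cite{BS} for non-local ones. They
give comparability when the first term of the series is small relative to the
original kernel. For the fractional Laplacian, this is verified in \cite{BS}
when the added jump kernel is at most a small multiple of $|x-y|^{-d-\alpha}$,
a restriction that is absent from \cite{CKS}. For symmetric $X$ and $F$, an
approach through Girsanov transforms is developed in \cite{KKK}; it assumes that
the estimates are stable under a comparable change of the Dirichlet form.
Critical killing potentials, which change the boundary decay, are studied in
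\cite{CKSV}. As far as we know, the argument of \cite{CKS} is the only earlier
proof of the theorem in its full generality.

\subsection{Setup and main result}

We work in the setting of \cite{CKS}. Let $d\ge1$, $\alpha\in(0,2)$ and
$\gamma\in[0,\alpha\wedge d)$. Let $D\subset\bR^d$ be a Borel set and
$\delta_D(x):={\rm dist}(x,D^c)$. Put
$$
h_t(x):=\Big(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\Big)^\gamma,\qquad
\psi_\gamma(t,x,y):=h_t(x)h_t(y),\qquad
q(t,x,y):=t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}},
$$
with $h_t\equiv1$ if $\gamma=0$. Let $X$ be a Hunt process on $D$, not
necessarily symmetric, whose semigroup $(P_t)$ has a jointly continuous density
$p_D$ with respect to Lebesgue measure. All functions are taken to vanish at the
cemetery. We make two assumptions, with a constant $C_0\ge1$. First,
\begin{equation}\label{e:hke}
C_0^{-1}\psi_\gamma\, q\le p_D\le C_0\,\psi_\gamma\, q
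\qquad\hbox{on }(0,1]\times D\times D.
\end{equation}
Second, there is a measurable function $c$ on $D\times D$ with
$C_0^{-1}\le c\le C_0$ such that
\begin{equation}\label{e:levy}
\E_x\sum_{0<s\le \tau}f(X_{s-},X_s)
=\E_x\int_0^\tau\int_D f(X_s,w)\frac{c(X_s,w)}{|X_s-w|^{d+\alpha}}\,dw\,ds
\end{equation}
for all $x\in D$, all stopping times $\tau$ and all measurable $f\ge0$ that
vanish on the diagonal.

Signed measures are understood as differences of $\sigma$-finite measures, so
their positive and negative parts may both be infinite.

\begin{defn}
The class ${\bf K}_{\alpha,\gamma}$ consists of the signed measures $\mu$ on $D$
for which
$$
N^{\alpha,\gamma}_\mu(t):=\sup_{x\in D}\int_0^t\int_D
h_s(z)q(s,x,z)\,|\mu|(dz)\,ds\longrightarrow0\qquad\hbox{as }t\downarrow0.
$$
\end{defn}

With the convention $0/0=0$, write
$$
\Lambda_t(x,z,w):=1+\frac{|z-w|\wedge t^{1/\alpha}}{|x-z|}.
$$

\begin{defn}
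The class ${\bf J}_{\alpha,\gamma}$ consists of the bounded measurable functions
$F$ on $D\times D$, vanishing on the diagonal, for which
$$
N^{\alpha,\gamma}_F(t):=\sup_{x\in D}\int_0^t\int_{D\times D}
h_s(z)q(s,x,z)\Lambda_t(x,z,w)^\gamma\,
\frac{|F(z,w)|+|F(w,z)|}{|z-w|^{d+\alpha}}\,dz\,dw\,ds
$$
tends to $0$ as $t\downarrow0$.
\end{defn}

Set $N^{\alpha,\gamma}_{\mu,F}:=N^{\alpha,\gamma}_\mu+N^{\alpha,\gamma}_F$ and
$F_1:=e^F-1$. For $\mu\in{\bf K}_{\alpha,\gamma}$, let
$A^\mu=A^{\mu^+}-A^{\mu^-}$ be the continuous additive functional with Revuz
measure $\mu$, taken without exceptional set as in \cite[Section 1]{CKS}. Thus,
for all $x\in D$ and Borel $g\ge0$,
\begin{equation}\label{e:revuz}
\E_x\int_0^t g(X_s)\,dA^{\mu^\pm}_s
=\int_0^t\int_D p_D(s,x,z)g(z)\,\mu^\pm(dz)\,ds .
\end{equation}
When also $F_1\in{\bf J}_{\alpha,\gamma}$, the Feynman-Kac semigroup is
$$
T^{\mu,F}_tf(x):=\E_x\big[\exp(A^{\mu,F}_t)f(X_t)\big],\qquad
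A^{\mu,F}_t:=A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s).
$$
By \eqref{e:levy}, changing $F$ on a Lebesgue null set does not affect the
semigroup. We therefore need not distinguish the supremum from the essential
supremum in $\|\cdot\|_\infty$. The following is \cite[Theorem 1.3]{CKS}.

\begin{thm}\label{t:main}
Let $X$ be as above, $\mu\in{\bf K}_{\alpha,\gamma}$ and
$F_1=e^F-1\in{\bf J}_{\alpha,\gamma}$. Then $(T^{\mu,F}_t)$ has a density $q_D$
that is jointly continuous on $(0,\infty)\times D\times D$. For each $T>0$ there
is $C=C(d,\alpha,\gamma,C_0,N^{\alpha,\gamma}_{\mu,F_1},\|F_1\|_\infty,T)$ with
$$
q_D\le C\,\psi_\gamma\, q\qquad\hbox{on }(0,T]\times D\times D.
$$
If $F\in{\bf J}_{\alpha,\gamma}$, there is
$\wt C=\wt C(d,\alpha,\gamma,C_0,N^{\alpha,\gamma}_{\mu,F},\|F\|_\infty,T)$ with
$$
\wt C^{-1}\psi_\gamma\, q\le q_D\le\wt C\,\psi_\gamma\, q
\qquad\hbox{on }(0,T]\times D\times D.
$$
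\end{thm}

The functions $N^{\alpha,\gamma}_{\mu,F_1}$ and $N^{\alpha,\gamma}_{\mu,F}$ enter
the constants only through an upper bound on their rate of decay at $0$.

\subsection{Approach}

From now on we fix $\mu\in{\bf K}_{\alpha,\gamma}$ and $F$ with
$F_1\in{\bf J}_{\alpha,\gamma}$, and write $N:=N^{\alpha,\gamma}_{\mu,F_1}$. This
function is nondecreasing. We combine the two perturbations into one signed
measure on $D\times D$,
$$
\nu(dz,dw):=\mu(dz)\,\epsilon_z(dw)
+\frac{c(z,w)F_1(z,w)}{|z-w|^{d+\alpha}}\,dz\,dw,
$$
where $\epsilon_z$ is the unit mass at $z$. As in \cite{CKS}, the density will be
$\sum_{k\ge0}p^k$ for small times, where $p^0:=p_D$ and
\begin{equation}\label{e:pk}
p^k(t,x,y):=\int_0^t\int_{D\times D}p_D(s,x,z)\,p^{k-1}(t-s,w,y)\,\nu(dz,dw)\,ds .
\end{equation}

The difficulty is that the bound available for $|p^1|/p_D$ is a multiple of
$N(t)+\|F_1\|_\infty$. It need not become small as $t\downarrow0$, so it cannot
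simply be iterated. We get around this by writing
\begin{equation}\label{e:HR}
\psi_\gamma\, q=\frac HR,\qquad H(t,x,y):=t\,h_t(x)h_t(y),\qquad
R(t,x,y):=\big(t^{1/\alpha}\vee|x-y|\big)^{d+\alpha},
\end{equation}
and iterating on $H$ alone. One step of the perturbation, on either side,
multiplies $H$ by at most a constant times $N(t)$. The weight $R$ is dealt with
only once. Indeed, $p^k$ is an integral over chains from $x$ to $y$ with $2k+1$
links, and by the triangle inequality $R$ can be moved onto the longest link at
a cost polynomial in $k$. That link then produces a multiple of $H$, and the
rest of the chain produces a factor exponentially small in $k$.

Moving a polynomial weight onto one factor of a product is a familiar device for
weighted convolution and matrix algebras \cite{Br,J}, and it resembles the
principle of one big jump for heavy-tailed sums. For two links it underlies the
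3P inequality for $q$; see \cite{BJ} and \cite[Section 2]{CKS}. Our contribution
is to apply it to the whole chain, with $H$ carrying the boundary decay. The
three results of Section \ref{s:2} replace all of \cite[Section 2]{CKS} together
with \cite[Lemmas 3.1--3.3]{CKS}. Among them, Lemma \ref{l:bdry} is a variant of
\cite[Lemmas 2.2 and 2.5]{CKS} with a shorter proof, and Lemma \ref{l:H} is
related to the $L^1$ bound in \cite[Lemma 3.1]{CKS}. We keep from \cite{CKS} the
expansion by Stieltjes exponentials and the idea of deducing the lower bound
from the first term by convexity. No estimate from that paper is used.

\bigskip

Section \ref{s:2} bounds the terms of the series. Section \ref{s:3} identifies
their sum, proves its continuity and deduces Theorem \ref{t:main}. Section
\ref{s:4} recalls the standard examples. Constants $C_1,C_2,\dots$ keep their
values throughout, while $c_1,c_2,\dots$ are local to each proof.

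\section{Weighted inequalities}\label{s:2}

Since $s^{\gamma/\alpha}h_s(x)=(s^{1/\alpha}\wedge\delta_D(x))^\gamma$ and
$\gamma<\alpha$, we have
\begin{equation}\label{e:h}
h_t\le h_s\le(t/s)^{\gamma/\alpha}h_t
\quad\hbox{and}\quad s\,h_s\le t\,h_t\qquad\hbox{for }0<s\le t.
\end{equation}
Since $\Lambda_t(x,z,z)=1$, the definition of $N$ gives
\begin{equation}\label{e:kato}
\int_0^t\int_{D\times D}h_s(z)q(s,x,z)\Lambda_t(x,z,w)^\gamma\,|\nu|(dz,dw)\,ds
\le C_0N(t),\qquad x\in D.
\end{equation}
The same bound holds for the reflection of $|\nu|$, that is, its image under
$(z,w)\mapsto(w,z)$. Also, $\Lambda_t(x,\cdot,\cdot)$ is finite almost everywhere
for both measures.

\begin{lemma}\label{l:bdry}
Let $t>0$ and $x,z,w\in D$ with $\Lambda:=\Lambda_t(x,z,w)<\infty$, and put
$g(s):=h_s(z)q(s,x,z)$. Then
$$
\int_0^t h_s(x)h_{t-s}(w)\,g(s)\,ds
\le\frac{8\alpha}{\alpha-\gamma}\,h_t(x)\,\Lambda^\gamma\int_0^t g(s)\,ds .
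$$
\end{lemma}

\pf Let $a:=\delta_D(x)\wedge t^{1/\alpha}$ and $u:=|x-z|^\alpha\wedge t$. Then
$$
\delta_D(w)\wedge t^{1/\alpha}\le a+\Lambda u^{1/\alpha}.
$$
This is clear if $u=t$. Otherwise
$\Lambda u^{1/\alpha}=|x-z|+(|z-w|\wedge t^{1/\alpha})$, and it follows from the
triangle inequality. Hence, for $0<s<t$,
$$
h_s(x)h_t(w)
\le\Big(\Big(1\wedge\frac a{s^{1/\alpha}}\Big)
\frac{a+\Lambda u^{1/\alpha}}{t^{1/\alpha}}\Big)^\gamma
\le h_t(x)\big(1+\Lambda(u/s)^{1/\alpha}\big)^\gamma .
$$
By \eqref{e:h}, $h_s(x)h_{t-s}(w)$ is at most $2h_s(x)h_t(w)$ if $s\le t/2$, and
at most $2h_t(x)$ if $s\ge t/2$. As $\Lambda\ge1$ and $\gamma<2$, in either case
$$
h_s(x)h_{t-s}(w)\le 8\,h_t(x)\,\Lambda^\gamma\,\big(1\vee(u/s)\big)^{\gamma/\alpha}.
$$
The last factor equals $1$ for $s\ge u$. On $(0,u)$ it is nonincreasing, with mean
value $\alpha/(\alpha-\gamma)$, whereas $g(s)=s\,h_s(z)|x-z|^{-d-\alpha}$ is
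nondecreasing there by \eqref{e:h}. Chebyshev's inequality for oppositely
monotone functions gives
$$
\int_0^u(u/s)^{\gamma/\alpha}g(s)\,ds\le\frac{\alpha}{\alpha-\gamma}\int_0^ug(s)\,ds,
$$
and the lemma follows. \qed

For nonnegative Borel functions $f,g$ on $(0,\infty)\times D\times D$, define
$$
(f*g)(t,x,y):=\int_0^t\int_{D\times D}f(s,x,z)\,g(t-s,w,y)\,|\nu|(dz,dw)\,ds .
$$
This product is associative by Tonelli's theorem, and its value at time $t$
involves $f$ and $g$ only at earlier times.

\begin{lemma}\label{l:H}
Let $C_1:=8\alpha C_0^2/(\alpha-\gamma)$. At every
$(t,x,y)\in(0,1]\times D\times D$,
$$
p_D*H\le C_1N(t)\,H\qquad\hbox{and}\qquad H*p_D\le C_1N(t)\,H .
$$
\end{lemma}

\pf By \eqref{e:h}, $H(t-s,w,y)\le t\,h_t(y)\,h_{t-s}(w)$. So \eqref{e:hke} yields
$$
(p_D*H)(t,x,y)\le C_0\,t\,h_t(y)\int_{D\times D}\int_0^t
h_s(x)h_{t-s}(w)\,h_s(z)q(s,x,z)\,ds\,|\nu|(dz,dw).
$$
Lemma \ref{l:bdry} and \eqref{e:kato} now give the first inequality. Since $H$
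and $\psi_\gamma q$ are symmetric in the space variables, the same computation
with $x,y$ interchanged and $|\nu|$ reflected gives the second. \qed

Fix $t_1\in(0,1]$ with $C_1N(t_1)\le1/2$. It depends only on $\alpha$, $\gamma$,
$C_0$ and the rate of decay of $N$. Let
$$
\bar p^{\,k}:=p_D*\cdots*p_D\qquad(k+1\hbox{ factors}).
$$
These are the kernels \eqref{e:pk} with $|\nu|$ in place of $\nu$. The next
theorem is the main estimate of the paper.

\begin{thm}\label{t:key}
Let $b:=(d+\alpha)/(\alpha\wedge1)$. There is $C_2=C_2(d,\alpha,\gamma,C_0)$ such
that, for all $k\ge0$,
$$
\bar p^{\,k}\le C_2\,(1+\|F_1\|_\infty)\,(2k+1)^{b+1}\,2^{-k}\,\psi_\gamma\, q
\qquad\hbox{on }(0,t_1]\times D\times D .
$$
\end{thm}

\pf The case $k=0$ is \eqref{e:hke}, so let $k\ge1$. With $w_0:=x$ and
$z_{k+1}:=y$,
\begin{equation}\label{e:chain}
\bar p^{\,k}(t,x,y)=\int\int_{(D\times D)^k}\prod_{i=0}^kp_D(s_i,w_i,z_{i+1})
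\prod_{i=1}^k|\nu|(dz_i,dw_i)\,ds_1\cdots ds_k ,
\end{equation}
where the outer integral is over $s_0,\dots,s_k>0$ with $s_0+\cdots+s_k=t$. If
$\ell$ is the largest of the numbers $s_i^{1/\alpha}$, $|w_i-z_{i+1}|$ and
$|z_i-w_i|$, then $t\le(k+1)\ell^\alpha$ and $|x-y|\le(2k+1)\ell$. Therefore
\begin{equation}\label{e:link}
R(t,x,y)\le(2k+1)^b\Big(\sum_{i=0}^kR(s_i,w_i,z_{i+1})
+\sum_{i=1}^k|z_i-w_i|^{d+\alpha}\Big).
\end{equation}
Multiplying \eqref{e:chain} by $R(t,x,y)$ and using \eqref{e:link} under the
integral, we obtain
\begin{equation}\label{e:leib}
R\,\bar p^{\,k}\le(2k+1)^b\Big(\sum_{i=0}^kp_D^{*i}*(R\,p_D)*p_D^{*(k-i)}
+\sum_{i=1}^kp_D^{*(i-1)}*S*p_D^{*(k-i)}\Big).
\end{equation}
Here $p_D^{*j}$ is the product of $j$ copies of $p_D$, omitted if $j=0$, and
$$
S(t,x,y):=\int_0^t\int_{D\times D}p_D(s,x,z)\,p_D(t-s,w,y)\,
|z-w|^{d+\alpha}\,|\nu|(dz,dw)\,ds .
$$

Both middle factors are dominated by $H$. Indeed, $R\,p_D\le C_0H$ by
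\eqref{e:hke} and \eqref{e:HR}. For $S$, the weight $|z-w|^{d+\alpha}$ removes
the diagonal part of $|\nu|$, so that
$$
|z-w|^{d+\alpha}\,|\nu|(dz,dw)\le C_0\|F_1\|_\infty\,dz\,dw .
$$
By scaling, $\int_{\bR^d}q(s,x,z)\,dz$ is a finite constant depending only on $d$
and $\alpha$. Thus \eqref{e:hke} and \eqref{e:h} give
$$
S(t,x,y)\le c_1\|F_1\|_\infty\int_0^th_s(x)h_{t-s}(y)\,ds
\le c_1\|F_1\|_\infty\,H(t,x,y)\int_0^1\frac{dr}{(r(1-r))^{\gamma/\alpha}} .
$$
As $\gamma<\alpha$, this shows that $S\le c_2\|F_1\|_\infty H$ with
$c_2=c_2(d,\alpha,\gamma,C_0)$.

Insert these two bounds in \eqref{e:leib}, and absorb the remaining copies of
$p_D$ into $H$ one at a time. By Lemma \ref{l:H}, each copy contributes a factor
$1/2$. Hence
$$
R\,\bar p^{\,k}\le(2k+1)^b\Big((k+1)\,C_0\,2^{-k}
+k\,c_2\|F_1\|_\infty\,2^{-(k-1)}\Big)H .
$$
Dividing by $R$ completes the proof. \qed

\section{Heat kernel estimates}\label{s:3}

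By Theorem \ref{t:key}, the integrals \eqref{e:pk} converge absolutely for
$t\le t_1$, and $|p^k|\le\bar p^{\,k}$. Moreover, with
$C_3=C_3(d,\alpha,\gamma,C_0)$,
\begin{equation}\label{e:ub}
q_D:=\sum_{k\ge0}p^k\quad\hbox{satisfies}\quad
|q_D|\le\sum_{k\ge0}\bar p^{\,k}\le C_3(1+\|F_1\|_\infty)\,\psi_\gamma\, q
\end{equation}
on $(0,t_1]\times D\times D$.

\begin{lemma}\label{l:cont}
The function $q_D$ is continuous on $(0,t_1]\times D\times D$.
\end{lemma}

\pf Since $\psi_\gamma q\le t^{-d/\alpha}$, the series converges uniformly for
$t$ bounded away from $0$. It is enough to show that $p^k$ is continuous if
$p^{k-1}$ is. Recall that $p_D$ and $|p^{k-1}|$ are bounded by multiples of
$\psi_\gamma q$.

Let $0<\eta<t/2$. In \eqref{e:pk}, the ranges $s\le\eta$ and $s\ge t-\eta$
contribute at most $c_1t^{-d/\alpha}N(\eta)$ in absolute value. To see this,
bound the factor with the larger time by a multiple of $t^{-d/\alpha}$, and apply
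\eqref{e:kato} or its reflected form to the other factor.

For $\eta<s<t-\eta$ and $|x-x'|\le\eta^{1/\alpha}$, the absolute value of the
integrand is at most $c_2\eta^{-d/\alpha}h_s(z)q(s,x',z)$. By \eqref{e:kato} this
is integrable against $|\nu|(dz,dw)\,ds$ over $s\le t_1$. By dominated
convergence, the contribution of this range is continuous in $(t,x,y)$. Letting
$\eta\downarrow0$, we see that $p^k$ is a locally uniform limit of continuous
functions. \qed

\begin{thm}\label{t:ub}
For $t\le t_1$, $x\in D$ and bounded Borel $f\ge0$,
$$
T^{\mu,F}_tf(x)=\int_Dq_D(t,x,y)f(y)\,dy .
$$
\end{thm}

\pf Consider the increasing additive functionals
$K^\pm_t:=A^{\mu^\pm}_t+\sum_{s\le t}F_1^\pm(X_{s-},X_s)$, and let
$\bar K:=K^++K^-$. For Borel $g\ge0$ we have
\begin{equation}\label{e:K}
\E_x\int_{(0,t]}g(s,X_s)\,d\bar K_s
=\int_0^t\int_{D\times D}p_D(s,x,z)\,g(s,w)\,|\nu|(dz,dw)\,ds .
\end{equation}
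For $g$ independent of $s$, this is the sum of \eqref{e:levy} and
\eqref{e:revuz}. For $g=1$, both sides are at most $C_0^2N(t_1)<\infty$. The
general case follows by a monotone class argument. In particular $\bar K$ is a.s.\
finite, at all times by additivity, and $K:=K^+-K^-$ is well defined. In the same
way, \eqref{e:K} holds with $(K,\nu)$ in place of $(\bar K,|\nu|)$ for signed $g$,
whenever \eqref{e:K} is finite for $|g|$.

Let $I_0:=1$ and
$$
I_k(t):=\int_{0<s_1<\cdots<s_k\le t}dK_{s_1}\cdots dK_{s_k},\qquad k\ge1.
$$
Define $\bar I_k$ likewise from $\bar K$, so that $|I_k|\le\bar I_k$. The
exponential formula of Dol\'eans-Dade \cite{DD}, valid for every right continuous
function $K$ of locally finite variation with $K_0=0$, states that
$$
\sum_{k\ge0}I_k(t)=e^{K^c_t}\prod_{0<s\le t}(1+K_s-K_{s-}),
$$
where $K^c$ is the continuous part of $K$. Here the right hand side is
$\exp(A^{\mu,F}_t)$.

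With $\theta_s$ the shift operators, additivity gives
$$
\bar I_k(t)f(X_t)=\int_{(0,t]}Z_s\circ\theta_s\,d\bar K_s,\qquad
Z_s:=\bar I_{k-1}(t-s)f(X_{t-s}).
$$
When taking $\E_x$ of this integral we may replace $Z_s\circ\theta_s$ by
$\E_{X_s}[Z_s]$. To justify this, substitute
$s=\tau_r:=\inf\{v:\bar K_v>r\}$ and use the strong Markov property at $\tau_r$.
Induction on $k$ and \eqref{e:K} now give
\begin{equation}\label{e:Ik}
\E_x\big[\bar I_k(t)f(X_t)\big]=\int_D\bar p^{\,k}(t,x,y)f(y)\,dy .
\end{equation}
By \eqref{e:ub}, these numbers have a finite sum. So the same induction, applied
to $K=K^+-K^-$, involves only absolutely convergent integrals and yields
$\E_x[I_k(t)f(X_t)]=\int_Dp^k(t,x,y)f(y)\,dy$. Summing over $k$ by Fubini's
theorem proves the assertion. \qed

Every relatively open neighborhood $U$ of a point $y\in D$ has positive Lebesgue
measure, because $\int_Up_D(s,y,z)\,dz=\P_y(X_s\in U)\to1$ as $s\downarrow0$.
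Consequently, an almost everywhere inequality between continuous functions on $D$
holds everywhere. We use this below to pass from semigroups to their densities.

\begin{thm}\label{t:lb}
If $F$ is bounded, there is $C_4=C_4(d,\alpha,\gamma,C_0,\|F\|_\infty)$ such that
$q_D\ge e^{-C_4}p_D$ on $(0,t_1]\times D\times D$.
\end{thm}

\pf By the mean value theorem,
\begin{equation}\label{e:FF1}
e^{-\|F\|_\infty}|F|\le|F_1|\le e^{\|F\|_\infty}|F| ,
\end{equation}
so $|A^{\mu,F}_t|\le e^{\|F\|_\infty}\bar K_t$. Let $B\subset D$ be a Borel set
with $\P_x(X_t\in B)>0$. By \eqref{e:Ik} and Theorem \ref{t:key} with $k=1$, and by
the lower bound in \eqref{e:hke},
$$
\E_x\big[|A^{\mu,F}_t|;\,X_t\in B\big]
\le e^{\|F\|_\infty}\int_B\bar p^{\,1}(t,x,y)\,dy\le C_4\,\P_x(X_t\in B).
$$
Jensen's inequality under $\P_x(\,\cdot\mid X_t\in B)$ gives
$T^{\mu,F}_t{\bf 1}_B(x)\ge e^{-C_4}P_t{\bf 1}_B(x)$, and the theorem follows. \qed

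It remains to pass from $t_1$ to $T$. We compare the times $t/m$ and $t/m^2$, as
is done in \cite[Subsection 2.1]{CKSV}.

\medskip\noindent{\bf Proof of Theorem \ref{t:main}.}
Let $m\ge2$ be an integer with $T/m\le t_1$, and let $t\le T$. By the semigroup
property, $T^{\mu,F}_t$ has the density
$$
\int_{D^{m-1}}\prod_{i=1}^mq_D(t/m,x_{i-1},x_i)\,dx_1\cdots dx_{m-1},
\qquad x_0=x,\quad x_m=y .
$$
For $(t,x)$ near $(t',x')$, \eqref{e:ub} bounds the integrand by a multiple of the
integrable function $q(t',x',x_1)\prod_{i=2}^{m-1}q(t',x_{i-1},x_i)$. So this
density is jointly continuous. Continuous densities are unique, and thus we
obtain a continuous extension of $q_D$ to all times, independent of $m$ and $T$.

Replacing $t$ by $t/m$ changes $\psi_\gamma q$ by a factor that lies between two
positive constants depending only on $d$, $\alpha$ and $m$. Hence \eqref{e:ub}
and \eqref{e:hke} give $q_D(t/m,\cdot,\cdot)\le c_1p_D(t/m^2,\cdot,\cdot)$.
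Composing $m$ times, we get
$$
q_D(t,x,y)\le c_1^m\,p_D(t/m,x,y)\le C\,\psi_\gamma(t,x,y)q(t,x,y).
$$

Now let $F\in{\bf J}_{\alpha,\gamma}$. By \eqref{e:FF1},
$F_1\in{\bf J}_{\alpha,\gamma}$ and
$N\le e^{\|F\|_\infty}N^{\alpha,\gamma}_{\mu,F}$, so the upper bound holds with
the stated dependence of the constant. Theorem \ref{t:lb} and \eqref{e:hke} give
$q_D(t/m,\cdot,\cdot)\ge c_2p_D(t/m^2,\cdot,\cdot)$, and therefore
$$
q_D(t,x,y)\ge c_2^m\,p_D(t/m,x,y)\ge\wt C^{-1}\psi_\gamma(t,x,y)q(t,x,y).
$$
\qed

\section{Applications}\label{s:4}

Theorem \ref{t:main} has the same hypotheses and the same dependence of constants
as in \cite{CKS}, so the applications in \cite[Section 4]{CKS} carry over
unchanged. The assumptions \eqref{e:hke} and \eqref{e:levy} hold for the
following processes:
\begin{description}
\item{(i)} symmetric stable-like processes on closed $d$-sets in $\bR^d$, with
$\gamma=0$ \cite{CK};
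\item{(ii)} symmetric $\alpha$-stable processes killed on leaving a $C^{1,1}$
open set, with $\gamma=\alpha/2$ \cite{CKS1};
\item{(iii)} censored $\alpha$-stable processes in $C^{1,1}$ open sets, for
$\alpha\in(1,2)$, with $\gamma=\alpha-1$ \cite{CKS2};
\item{(iv)} $\alpha$-stable processes with Kato class drift killed on leaving a
bounded $C^{1,1}$ open set, for $\alpha\in(1,2)$ and $d\ge2$, with
$\gamma=\alpha/2$ \cite{CKS3}.
\end{description}
In each case, for $\mu\in{\bf K}_{\alpha,\gamma}$ and
$F\in{\bf J}_{\alpha,\gamma}$, the Feynman-Kac density is comparable to
$\psi_\gamma q$ on every bounded time interval.

\end{document}
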